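# Three channels suffice: exact minimax rates for multichannel boxcar deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensky and Sapatinas showed that a slowly growing number of boxcar channels attains the optimal deconvolution rate up to a factor $\exp(C\sqrt{\ln n\,\ln\ln n})$. We remove this factor entirely, adaptively, and with only three channels. We find the rates for one and two channels and show that three is the least number permitting such adaptation. Over Sobolev balls we find the sharp constant, which involves the Green function of simple random walk. We also answer the Diophantine question of Pensky and Sapatinas, replacing their constant $e^{-6M\ln M}$ by the asymptotically optimal one, which does not tend to zero.

## 1. The problem and previous results

Let $f$ be a real 1-periodic function. We observe

$$y_{lk}=K_lf(k/N)+\varepsilon_{lk},\qquad K_lf(t)=\frac{\gamma(u_l)}2\int_{t-u_l}^{t+u_l}f(x)\,dx,$$

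for $1\le l\le M$ and $0\le k<N$. The $\varepsilon_{lk}$ are independent standard normal variables, $0<\gamma_1\le\gamma\le\gamma_2$, and $n=MN$. The *design* is $(u_1,\dots,u_M)\in[a,b]^M$, where $0<a<b$. Put $\beta_l=2u_l$.

For a given design, let

$$R_n=\inf_{\hat f}\ \sup_{f\in B^s_{p,q}(A)}\mathbb E\|\hat f-f\|_2^2 .$$

As in [PS11], we assume $1\le p,q\le\infty$ and $s>1/\min(p,2)$. Put $s'=s+1/2-1/p$, $s^*=\min(s,s')>1/2$ and $s_c=3(1/p-1/2)$. Define

$$r_n=\begin{cases}n^{-2s/(2s+3)},&s>s_c,\\ (\ln n/n)^{s'/(s'+1)}(\ln n)^{(1-p/q)_+},&s=s_c,\\ (\ln n/n)^{s'/(s'+1)},&s<s_c.\end{cases}$$

For $x\in\mathbb R^M$, let $\|x\|$ be the sup-norm distance to $\mathbb Z^M$. The vector $\beta$ is *badly approximable* (BA) if $\inf_{m\ge1}m^{1/M}\|m\beta\|>0$.

The best previous results known to me are the following.

* **Slowly growing $M$.** With $M\asymp\sqrt{\ln n/\ln\ln n}$, Pensky and Sapatinas [PS11, Theorem 2] obtain the adaptive bound $r_n\exp(C\sqrt{\ln n\,\ln\ln n})$.
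* **Polynomially growing $M$.** With $M\gtrsim n^{1/3}$, they obtain $r_n$, with an extra factor $(\ln n)^{3(2/p-1)_+/(2s+3)}$ when $s>s_c$ [PS10]. They also prove the lower bound $r_n$, without the factor $(\ln n)^{(1-p/q)_+}$.
* **Fixed $M$.** De Canditiis and Pensky [DP06] obtain degree of ill-posedness $1+1/(2M)$. In the dense zone this gives $n^{-2s/(2s+3+1/M)}$ up to logarithms. The later work [KSW15] has the same exponent for white noise.
* **One channel.** For BA $\beta$, the minimax rate over Sobolev balls is $n^{-s/(s+2)}$ [JR04]. The Besov bounds of [JKPR04] have the smaller exponent $2s'/(2s'+3)$ when $s<4(1/p-1/2)$.
* **BA tuples in an interval.** Theorem 1 of [PS11] gives tuples in a prescribed interval with $m^{1/M}\|m\beta\|\ge B_0e^{-6M\ln M}$ for all $m$. Section 7 of that paper asks whether this bound and the statistical rate can be improved.

## 2. New results

Define

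$$\rho(m)=\Big(\frac1M\sum_{l=1}^M\sin^2(\pi m\beta_l)\Big)^{1/2}.$$

We use the design condition

$$\rho(m)\ge c_0m^{-1/d}\quad\text{for all }m\ge1.\tag{$D_d$}$$

For fixed $M$, condition $(D_M)$ holds for some $c_0>0$ exactly when $\beta$ is BA.

Throughout, $n$ is sufficiently large. Implied constants may depend on $s,p,q,A,a,b,\gamma_1,\gamma_2,d,c_0$. In Theorems 1 and 2 they depend on nothing else.

**Theorem 1 (three or more channels).** Let $M\le n^{2/3}$.

1. If $(D_d)$ holds with $d>2$, an estimator not depending on $(s,p,q,A)$ satisfies $\sup_{f\in B^s_{p,q}(A)}\mathbb E\|\hat f-f\|_2^2\lesssim r_n$.
2. For every $M\ge3$, an explicit design satisfies $(D_3)$ with $c_0$ independent of $M$. For $M\ge3$ independent uniform points of $[a,b]$, condition $(D_{5/2})$ holds with probability at least $1-Cc_0^3$, where $C=C(a,b)$.
3. Every design has $R_n\gtrsim r_n$.

For fewer channels, put

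$$r_n^{(1)}=n^{-s/(s+2)},\qquad r_n^{(2)}=\begin{cases}(\ln n/n)^{2s/(2s+3)},&s>s_c,\\ r_n,&s\le s_c.\end{cases}$$

**Theorem 2 (one or two channels).** Let $M\in\{1,2\}$. If $M=2$, assume $p<\infty$ for the lower bounds.

1. If $\beta$ is BA, then $R_n\asymp r_n^{(M)}$. For $M=2$ the upper bound is attained adaptively.
2. Every fixed design has $\limsup_n R_n/r_n^{(M)}>0$.
3. Let $p<\infty$ and $1/\min(p,2)<s_0<s_1$. There is $c>0$ such that every design, even one depending on $n$, satisfies
$$\sup_{s\in[s_0,s_1]}(n/\ln n)^{2s/(2s+3)}R_n\ge c.$$

The constant in Theorem 1(1) is locally uniform in $s>s_c$. Hence three is the least number of channels allowing the rate $r_n$ uniformly over an interval of such $s$.

Further channels improve only the constant. Let $S_k$ be simple random walk on $\mathbb Z^M$ and let $G_M=\sum_{k\ge0}\mathbb P(S_k=0)$. Write $f_m$ for the Fourier coefficients of $f$.

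**Theorem 3 (sharp constant).** Fix $M\ge3$, $\gamma\equiv1$ and $s>1/2$. Let $R_n^W$ be the minimax risk over $W=\{f:\sum_m\max(1,|m|)^{2s}|f_m|^2\le A^2\}$, and put

$$\Phi_n(G)=\frac{2s+3}{3}A^{\frac6{2s+3}}\left(\frac{16\pi^2sG}{(s+3)(2s+3)\,n}\right)^{\frac{2s}{2s+3}}.$$

Every fixed design has $R_n^W\ge(1-o(1))\Phi_n(G_M)$. If $(D_d)$ holds with $d>2$ and $1,\beta_1,\dots,\beta_M$ are linearly independent over $\mathbb Q$, then $R_n^W\sim\Phi_n(G_M)$. Almost every design has these two properties.

We have $G_M\ge1$, and Watson's value is $G_3=1.516\ldots$. So three channels with $1.52n$ observations asymptotically beat every fixed design with $n$ observations.

**Theorem 4 (optimal BA tuples).** For every nonempty bounded open interval $I$,

$$\lim_{M\to\infty}\ \sup_{\beta\in I^M}\ \inf_{m\ge1}m^{1/M}\|m\beta\|=\kappa(I):=\min_{m\ge1}\sup_{x\in I}\|mx\|\ \ge\ \tfrac12\min(1,|I|).$$

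Moreover, for every large $M$ some $\beta\in\mathbb R^M$ satisfies $m\|m\beta\|^M\ge2^{-M}/(100M)$ for all $m\ge1$.

The last statement also bounds the classical constant $C_M=\sup_\beta\liminf_m m\|m\beta\|^M$. The general lower bound recorded in [Ba18] is Krass's improvement of Furtwängler's bound, $C_M\ge(16/9)^{\lfloor M/4\rfloor}\Delta^{-1/2}$. Here $\Delta$ is the least absolute discriminant of a real field of degree $M+1$. Odlyzko's bounds give $\Delta\ge22^M$ for large $M$, so that expression is below $4^{-M}$.

## 3. Spacing of the bad frequencies

The proof in [PS11] combines equidistribution in one coordinate with a worst-case bound for the tuple. We instead bound the whole distribution of $\rho$, using the classical gap and pigeonhole principles.

**Lemma 1.** Let $\rho_1^*\le\dots\le\rho_Q^*$ be the numbers $\rho(1),\dots,\rho(Q)$ in increasing order.

(a) Under $(D_d)$, we have $\rho_i^*\ge(c_0/2)(i/Q)^{1/d}$. Consequently

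$$\#\{1\le m\le Q:\rho(m)\le t\}\le Q(2t/c_0)^d,\qquad \sum_{m=1}^Q\rho(m)^{-r}\lesssim_r Q\quad(0<r<d).$$

(b) For every design, $\rho_i^*\le2\pi(i/Q)^{1/M}$.

*Proof.* (a) Since $|\sin(x-y)|\le|\sin x|+|\sin y|$, we have $\rho(m-m')\le\rho(m)+\rho(m')$. Counting $0$, at least $i+1$ integers in $[0,Q]$ have $\rho\le\rho_i^*$. Two of them differ by some $k$ with $1\le k\le Q/i$. Thus $c_0(i/Q)^{1/d}\le\rho(k)\le2\rho_i^*$.

(b) Divide the torus $\mathbb T^M$ into $k^M$ equal cubes, with $k=\lfloor(Q/i)^{1/M}\rfloor$. Some cube contains $m\beta$ for $i+1$ indices $m\in[0,Q]$. Subtracting the smallest index gives $i$ integers in $[1,Q]$ with $\rho\le\pi/k$. ∎

**Proof of Theorem 1(2).** Choose rationals $r$ and $r'\ne0$ such that $r+r'2^{l/4}\in[2a,2b]$ for $l=1,2,3$. Together with $1$, these numbers form a basis of a real quartic field. By Perron's theorem [Sc80, Ch. II, §4] they form a BA triple. Take each of them as the value of $\beta_l$ in at least $\lfloor M/3\rfloor\ge M/5$ channels. This gives $(D_3)$ uniformly in $M$.

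For a random design, $m\beta_l\bmod1$ has density at most $K=1+1/(2b-2a)$. If $\rho(m)\le t$, then $m\beta$ lies within Euclidean distance $t\sqrt M/2$ of $\mathbb Z^M$. A ball of that radius has volume at most $(3t)^M$. Therefore

$$\mathbb P(\rho(m)\le t)\le\min\{1,(3Kt)^M\}\le(3Kt)^3.$$

Take $t=c_0m^{-2/5}$ and sum over $m$. ∎

## 4. Preparations

### Besov norms

Write $\mu(D)$ for the Fourier multiplier with symbol $\mu(m)$. Take a smooth even dyadic partition $\sum_{j\ge0}\psi_j^2=1$. Here $\psi_0$ vanishes outside $|m|<2$, and for $j\ge1$ the function $\psi_j(m)=\psi(2^{-j}m)$ vanishes outside $2^{j-1}<|m|<2^{j+1}$.

Put $\theta_j=\psi_j(D)f$ and $a_j=2^{js}\|\theta_j\|_p$. The norm $\|(a_j)\|_{\ell^q}$ is equivalent to the wavelet Besov norm of [PS11]. Since $A$ is arbitrary, we may use either norm. Nikolskii's inequality gives $\|\theta_j\|_2\lesssim2^{-js^*}$.

### Inversion

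The symbol of $K_l$ is $g_{lm}=\gamma(u_l)\sin(\pi m\beta_l)/(2\pi m)$, with $g_{l0}=\gamma(u_l)u_l$. Put $v_m=(N\sum_lg_{lm}^2)^{-1}\in(0,\infty]$. Then

$$v_0\asymp\frac1n,\qquad v_m\asymp\frac{m^2}{n\rho(m)^2}\quad(m\ne0).\tag{1}$$

Assume $(D_d)$ for the rest of this section. Let $\mathcal Ly$ be the trigonometric polynomial with coefficients

$$(\mathcal Ly)_m=v_m\sum_{l,k}g_{lm}y_{lk}e^{-2\pi \mathrm imk/N},\qquad|m|<N/2.$$

By discrete Fourier orthogonality, the coefficients of $\mathcal L\varepsilon$ with $m\ge0$ are independent Gaussians of variance $v_m$, circular complex for $m\ge1$. So, for real even $\mu$,

$$\operatorname{Var}\big(\mu(D)\mathcal L\varepsilon(x)\big)=\sum_{|m|<N/2}\mu(m)^2v_m,\qquad \|\mu(D)\mathcal L\|^2_{\mathbb R^n\to L^2}=\max_{|m|<N/2}\mu(m)^2v_m.\tag{2}$$

### Aliasing

Let $f^\circ$ be the part of $f$ with frequencies $|m|<N/2$, and let $\delta_{lk}=K_l(f-f^\circ)(k/N)$. Then $\mathcal Ly=f^\circ+\mathcal L(\varepsilon+\delta)$. Discrete Parseval, Cauchy–Schwarz and $|g_{lm}|\lesssim1/|m|$ give

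$$\frac1N\sum_k\delta_{lk}^2=\sum_{r\bmod N}\Big|\sum_{m\equiv r,\ |m|\ge N/2}g_{lm}f_m\Big|^2\lesssim N^{-2}\|f-f^\circ\|_2^2\lesssim N^{-2-2s^*}.$$

Since $n\le N^3$, the Euclidean norm satisfies $|\delta|^2\lesssim N^{1-2s^*}\to0$.

Let $\varepsilon'$ be a centred Gaussian vector with variance $2$ in the direction of $\delta$ and identity covariance on the orthogonal complement. The density of $\varepsilon+\delta$ is at most $\sqrt2e^{|\delta|^2/2}\le3$ times that of $\varepsilon'$.

In Sections 5 and 6 we therefore replace $\varepsilon+\delta$ by $\varepsilon'$, at the cost of a factor $3$ in the risk. The quantities in (2) at most double.

### Reduction to single levels

For the upper bounds in Theorems 1 and 2 we may assume $1\le p<2$. Indeed, replacing $p\ge2$ by a number slightly below $2$ enlarges the ball, preserves the hypotheses and leaves the rates unchanged.

Let $J$ be maximal with $2^{J+1}\le N/2$. For $j\le J$ put

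$$Y_j=\psi_j(D)\mathcal Ly=\theta_j+Z_j.$$

We estimate each $\theta_j$ by some $\hat\theta_j$ and set $\hat f=\sum_{j\le J}\psi_j(D)\hat\theta_j$. Since $\sum\psi_j^2=1$,

$$\|\hat f-f\|_2^2\le\sum_{j\le J}\|\hat\theta_j-\theta_j\|_2^2+O(n^{-2s'/3}).$$

The last term is negligible. Each of our rates has exponent at most $s'/(s'+1)$, which is less than $2s'/3$.

### Thresholding

Let $\Pi$ be the projection onto the centred ball of radius $\lambda$ in a Euclidean space, and let $\eta_\lambda(y)=y-\Pi y$. The identity $\eta_\lambda(\theta+z)-\theta=(z-\Pi z)+(\Pi z-\Pi(\theta+z))$ gives

$$|\eta_\lambda(\theta+z)-\theta|^2\le8\min(|\theta|,\lambda)^2+2(|z|-\lambda)_+^2.\tag{3}$$

For a centred real Gaussian $z$ of variance at most $\sigma^2$,

$$\mathbb E(|z|-\lambda)_+^2\le\sigma^2e^{-\lambda^2/(2\sigma^2)}.\tag{4}$$

The function $H_j(\lambda)=\int_0^1\min(|\theta_j|,\lambda)^2$ satisfies

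$$H_j(\lambda)\lesssim\min\{\lambda^2,\ \lambda^{2-p}a_j^p2^{-jsp},\ 2^{-2js'}\}.\tag{5}$$

Put $\tau=p(s-s_c)=sp-3(1-p/2)$.

**Lemma 2.** If functions $H_j$ satisfy (5) and $\lambda_j^2\lesssim8^j\ln n/n$, then $\sum_{j\le J}H_j(\lambda_j)\lesssim r_n^{(2)}$.

*Proof.* With $\zeta=\ln n/n$, the $j$th term is at most a constant times

$$\min\{8^j\zeta,\ \zeta^{1-p/2}2^{-j\tau}a_j^p,\ 2^{-2js'}\}.$$

If $\tau>0$, use the first bound for $2^j\le\zeta^{-1/(2s+3)}$ and the second otherwise. Both geometric sums are $O(\zeta^{2s/(2s+3)})$.

If $\tau<0$, use the second bound for $2^j\le\zeta^{-1/(2s'+2)}$ and the third otherwise. Both sums are $O(\zeta^{s'/(s'+1)})$.

If $\tau=0$, then $1-p/2=s'/(s'+1)$. Use the second bound and Hölder's inequality $\sum_{j\le J}a_j^p\lesssim J^{(1-p/q)_+}$. ∎

## 5. Proof of Theorem 1(1)

Put $\alpha=1/2-1/d>0$ and $\sigma_j^2=C_18^j/n$. By (1), (2), $(D_d)$ and Lemma 1(a) with $r=2$, we can choose $C_1$, independently of $(s,p,q,A)$, so that:

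* $\operatorname{Var}Z_j(x)\le\sigma_j^2$ for all $x$;
* $Z_j$ is the image of a standard Gaussian vector under a linear map into $L^2$ of norm at most $\sigma_j2^{-\alpha j}$.

**The estimator.** We choose the threshold from the data, in the spirit of false discovery rate thresholding [ABDJ06]. Fix $j$ and put $\lambda_k=2\sigma_j\sqrt k$. Say that an integer $k\in[1,\alpha j]$ *passes* if

$$|\{x\in[0,1]:|Y_j(x)|>3\lambda_k\}|\ge2\cdot2^{-k}.$$

Let $\hat k$ be the least integer that passes, and let $\hat\lambda=\lambda_{\hat k}$. If none passes, put $\hat k=\lfloor\alpha j\rfloor+1$ and $\hat\lambda=\lambda_{2j+1}$. In both cases $\hat\lambda\lesssim\lambda_{\hat k}$. Define $\hat\theta_j(x)=\eta_{\hat\lambda}(Y_j(x))$.

**Lemma 3.** For every integer $k\ge1$,

$$\mathbb E\|\hat\theta_j-\theta_j\|_2^2\lesssim H_j(\lambda_k)+\sigma_j^22^{-k}+2^{-j}/n.$$

*Proof.* Let $F_i=\|(|Z_j|-\lambda_i)_+\|_2$. By (4), $\mathbb EF_i^2\le\sigma_j^2e^{-2i}$. Hence $\mathbb EF_i\le\sigma_j2^{-i/2}$ and $\mathbb EF_{2j+1}^2\lesssim2^{-j}/n$.

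Each $F_i$ is a $\sigma_j2^{-\alpha j}$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, the event

$$\Omega=\{F_i\le\lambda_i2^{-i/2}\text{ for all }1\le i\le\alpha j\}$$

satisfies $\mathbb P(\Omega^c)\le j\exp(-2^{\alpha j}/2)$. We always have $|\hat\theta_j-\theta_j|\le|Z_j|+\lambda_{2j+1}$. By Cauchy–Schwarz, the contribution of $\Omega^c$ to the risk is at most $C(j+1)\sigma_j^2\,\mathbb P(\Omega^c)^{1/2}\lesssim2^{-j}/n$.

On $\Omega$, Chebyshev's inequality gives $|\{|Z_j|>2\lambda_i\}|\le2^{-i}$ for $i\le\alpha j$. This has two consequences:

* If $i$ passes, then $|\{|\theta_j|>\lambda_i\}|\ge2^{-i}$, so $F_i^2\le H_j(\lambda_i)$.
* If $i$ fails, then $|\{|\theta_j|>5\lambda_i\}|\le3\cdot2^{-i}$, so $H_j(5\lambda_{i+1})-H_j(5\lambda_i)\le300\sigma_j^22^{-i}$.

By (3) and the first consequence,

$$\|\hat\theta_j-\theta_j\|_2^2\le10H_j(\hat\lambda)+2F_{2j+1}^2\quad\text{on }\Omega.$$

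The function $H_j$ is nondecreasing, and $H_j(c\lambda)\le c^2H_j(\lambda)$ for $c\ge1$. Thus $H_j(\hat\lambda)\lesssim H_j(\lambda_{\hat k})$, which suffices if $\hat k\le k$. If $\hat k>k$, the integers $k,\dots,\hat k-1$ all fail. Summing the second consequence gives

$$H_j(\lambda_{\hat k})\le25H_j(\lambda_k)+600\sigma_j^22^{-k}.\qquad∎$$

If $s\le s_c$, apply Lemma 3 with $k=4j+1$ and then Lemma 2. The total risk is $O(r_n^{(2)})=O(r_n)$.

If $s>s_c$, choose $j_*$ with $2^{j_*}\asymp n^{1/(2s+3)}$, so that $\sigma_{j_*}^2\asymp2^{-2sj_*}\asymp r_n$. For $j\le j_*$ take $k=1$. These levels contribute $O(\sum_{j\le j_*}\sigma_j^2)=O(r_n)$. For $j=j_*+h$ with $h\ge1$, take $k=4h$. By the middle bound in (5), this level contributes at most a constant times

$$r_n(h2^{-h\tau}+2^{-h})+2^{-j}/n.$$

Since $\tau>0$, the sum is $O(r_n)$. ∎

## 6. Upper bounds in Theorem 2

Let $M\le2$ and let $\beta$ be BA. We decompose each level a second time, according to the size of $m\beta\bmod1$.

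Take smooth even functions $\chi_i$, $i\ge0$, on $\mathbb T^M=[-\frac12,\frac12)^M$, with $\sum_i\chi_i^2=1$ away from $0$. Choose them so that $\chi_0(z)=0$ for $|z|\le1/8$, and $\chi_i(z)=\chi(2^iz)$ for $i\ge1$, where $\chi$ is smooth and supported in $1/8\le|z|\le1/2$. Let $T_i$ be the multiplier with symbol $\chi_i(m\beta)$, and put $\mathcal Sh=(\sum_i|T_ih|^2)^{1/2}$.

**Lemma 4.** For $1\le p<2$ and every trigonometric polynomial $h$,

$$\|T_ih\|_p\lesssim\|h\|_p,\qquad|\{\mathcal Sh>t\}|\lesssim t^{-p}\|h\|_p^p.$$

*Proof.* Expanding $\chi_i$ in a Fourier series gives

$$T_ih(x)=\sum_{k\in\mathbb Z^M}\hat\chi_i(k)\,h(x+k\cdot\beta).$$

For $i\ge1$ we have $\hat\chi_i(k)=2^{-iM}\hat\chi(2^{-i}k)$, with $\hat\chi$ a Schwartz function. So the $\ell^1$ norms of the $\hat\chi_i$ are bounded, which proves the first inequality. The same formula shows that, for each coordinate vector $e$,

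$$\sum_i|\hat\chi_i(k+e)-\hat\chi_i(k)|\lesssim(1+|k|)^{-M-1}.$$

Convolution on $\mathbb Z^M$ with the $\ell^2$-valued kernel $(\hat\chi_i)_i$ is bounded on $\ell^2$, by Plancherel. The Hilbert-valued Calderón–Zygmund theorem states that an $\ell^2$-bounded convolution with this kernel estimate is of weak type $(1,1)$. By interpolation it is of weak type $(p,p)$.

We now use Calderón's transference argument [Ca68]. Keep only the finitely many $i$ with $T_ih\ne0$. Apply the weak type bound to the sequence $h(x+k\cdot\beta)\mathbf 1\{|k|_\infty\le2R\}$. At the points $|k|_\infty\le R$, its square function differs from $\mathcal Sh(x+k\cdot\beta)$ by $o(1)$, uniformly as $R\to\infty$. Integrating in $x$ gives, for large $R$,

$$(2R+1)^M|\{\mathcal Sh>t\}|\lesssim(4R+1)^M(t/2)^{-p}\|h\|_p^p.\qquad∎$$

Set $\hat\theta_0=Y_0$, which has risk $O(1/n)$. For $j\ge1$ let $\Gamma_{ji}=\{m:\psi_j(m)\chi_i(m\beta)\ne0\}$. On this set $\rho(m)\asymp2^{-i}$. By Lemma 1(a) with $d=M$,

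$$\#\Gamma_{ji}\lesssim2^{j-Mi},\qquad2\sum_{m\in\Gamma_{ji}}v_m\le\sigma_{ji}^2:=C_18^j2^{(2-M)i}/n\tag{6}$$

for a suitable $C_1$. We use only the indices $i$ with $\Gamma_{ji}\neq\emptyset$, and these satisfy $i\le j/M+O(1)$.

Given estimates $U_i$ of $T_i\theta_j$, put $\hat\theta_j=\sum_iT_iU_i$. Since $\theta_j=\sum_iT_i^2\theta_j$,

$$\|\hat\theta_j-\theta_j\|_2^2\le\sum_i\|U_i-T_i\theta_j\|_2^2.$$

**Two channels.** Here $\sigma_{ji}=\sigma_j$ does not depend on $i$. The vector $\mathbf Z(x)=(T_iZ_j(x))_i$ has dimension $L\lesssim j$. Its covariance is at most $\sigma_j^2$ times the identity, by (2), (6) and the Cauchy–Schwarz inequality $(\sum_ic_i\chi_i)^2\le\sum_ic_i^2\mathbf 1\{\chi_i\ne0\}$.

With $\lambda=\sigma_j(\sqrt L+\sqrt{8j})$, Gaussian concentration gives

$$\mathbb E(|\mathbf Z(x)|-\lambda)_+^2\le2\sigma_j^2e^{-4j}\lesssim2^{-j}/n.$$

Threshold the whole vector at each point: $(U_i(x))_i=\eta_\lambda\big((T_iY_j(x))_i\big)$. By (3),

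$$\mathbb E\|\hat\theta_j-\theta_j\|_2^2\lesssim\int_0^1\min(\mathcal S\theta_j,\lambda)^2+2^{-j}/n.$$

The integral equals $\int_0^\lambda2t\,|\{\mathcal S\theta_j>t\}|\,dt$. It satisfies (5), by Lemma 4 and $\|\mathcal S\theta_j\|_2=\|\theta_j\|_2$. Lemma 2 now gives the rate $r_n^{(2)}$. The estimator does not use $(s,p,q,A)$.

**One channel.** Put $r=r_n^{(1)}$ and choose $2^{j_*}\asymp n^{1/(2s+4)}$. Write $h=j-j_*$ and $\ell=j-i\ge-O(1)$. Then $\sigma_{ji}^2\asymp r2^{4h-\ell}$. Take $U_i=\eta_\lambda(T_iY_j)$ with $\lambda=\sigma_{ji}\sqrt{10h_+}$.

By (4), the noise terms in (3) sum to $O(r\sum_{h,\ell}2^{4h-\ell}e^{-5h_+})=O(r)$. The signal terms vanish for $h\le0$.

For $h\ge1$, the signal term is at most a constant times $\min\{\lambda^{2-p}\|T_i\theta_j\|_p^p,\|T_i\theta_j\|_2^2\}$. The Hölder and Hausdorff–Young inequalities give $\|T_i\theta_j\|_2\le(\#\Gamma_{ji})^{1/p-1/2}\|\theta_j\|_p$. With Lemma 4 and (6), the term is at most

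$$Chr\min\big\{2^{(4h-\ell)(1-p/2)-hsp},\ 2^{\ell(2-p)/p-2hs}\big\}.$$

Bound the minimum by the geometric mean with weights $\omega$ and $1-\omega$. At $\omega=2/(2+p)$, the coefficient of $\ell$ in the exponent is $0$. The coefficient of $h$ is $4(2-p-sp)/(2+p)$, which is negative because $sp>1\ge2-p$. For slightly larger $\omega$ both coefficients are negative, so the total is $O(r)$. ∎

## 7. Lower bounds

For trigonometric polynomials $f,\tilde f$ of degree below $N/2$, the Kullback–Leibler divergence between the laws of the data is

$$\tfrac12\sum_m|f_m-\tilde f_m|^2/v_m.\tag{7}$$

### Proof of Theorem 1(3)

This is the standard Fano argument. We include it to cover the discrete model and the boundary $s=s_c$.

Use periodised Meyer wavelets, whose frequencies at level $j$ have size $\asymp2^j$. At selected levels $j$, with $2^j=o(n^{1/3})$, form $k_j$ disjoint groups of $D_j=\lfloor2^j/k_j\rfloor\ge4$ wavelets. In each group, independently, choose one wavelet uniformly and give it the coefficient $\mu_j=c2^j\sqrt{\ln D_j/n}$. All other coefficients are zero.

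Condition on all groups but one. Since $v_m\gtrsim m^2/n$, the remaining $D_j$ hypotheses have pairwise divergences at most $\frac14\ln D_j$ when $c$ is small. By Fano's inequality, every test errs with probability at least $1/4$. If the hypothesis nearest to the estimate is wrong, the squared error in that group is at least $\mu_j^2/2$. So the Bayes risk is at least $\frac18\sum_jk_j\mu_j^2$.

The Besov norm is $\asymp\|(2^{js'}k_j^{1/p}\mu_j)_j\|_{\ell^q}$. Each of the following choices makes this norm $O(c)$ and gives $\sum_jk_j\mu_j^2\asymp r_n$.

* If $s>s_c$, take one level with $2^j\asymp n^{1/(2s+3)}$ and $k_j=2^{j-2}$.
* If $s<s_c$, or $s=s_c$ and $q\le p$, take one level with $2^j\asymp(n/\ln n)^{1/(2s'+2)}$ and $k_j=1$.
* If $s=s_c$ and $q>p$, take all levels with $n^{0.21p}\le2^j\le n^{0.24p}$, and $k_j=\lceil4^{-j}(n/\ln n)^{p/2}(\ln n)^{-p/q}\rceil$.

In the last case $s'=2/p-1$ and $p<4/3$, so $2^j\le n^{0.32}$. Also $k_j\to\infty$ and $\ln D_j\asymp\ln n$. Each of the $\asymp\ln n$ levels has $2^{js'}k_j^{1/p}\mu_j\asymp c(\ln n)^{-1/q}$ and $k_j\mu_j^2\asymp(\ln n/n)^{1-p/2}(\ln n)^{-p/q}$, as required. ∎

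### Lower bounds in Theorem 2

**Lemma 5.** For every design, $1\le Q<N/2$ and $p<\infty$,

$$R_n\gtrsim\min\Big\{Q^{-2s},\sum_{m=1}^Qv_m\Big\},$$

locally uniformly in $s$. With the sum replaced by its largest term, this also holds for $p=\infty$.

*Proof.* Choose $b_m^2\le v_m$ so that $\Delta^2=\sum_{m\le Q} b_m^2$ is a small constant times the displayed minimum. Let $f=\sqrt2\sum_{m\le Q}\pm b_m\cos(2\pi mx)$, with independent uniform signs. By (7), changing one sign gives divergence at most $2$. Assouad's lemma gives Bayes risk at least $c_1\Delta^2$, with $c_1$ absolute.

We may project any estimator onto the $L^2$ ball of radius $\Delta$, so that its loss is at most $4\Delta^2$. By the Khintchine and Markov inequalities, $\|f\|_p\le C_p\Delta$ outside a set of signs of probability at most $c_1/8$. Hence some $f$ with $\|f\|_p\le C_p\Delta$ has risk at least $c_1\Delta^2/2$. Its Besov norm is $O(Q^s\Delta)$, which is at most $A$ by the choice of $\Delta$.

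With a single frequency we have $\|f\|_\infty=\sqrt2\Delta$, which gives the last claim. ∎

**One channel.** Dirichlet's theorem gives $m\le Q$ with $\rho(m)\le\pi/Q$. If $\beta$ is BA, then $m\gtrsim Q$, so $v_m\gtrsim Q^4/n$. Lemma 5 with $Q\asymp n^{1/(2s+4)}$ proves part 1.

For arbitrary $\beta$, infinitely many $m$ satisfy $\rho(m)\le\pi/m$. Taking $Q=m$ and $n\asymp m^{2s+4}$ proves part 2.

**Two channels, part 1.** By Theorem 1(3), only $s>s_c$ needs treatment in parts 1 and 2. Lemma 1(b) gives $\sum_{m\le Q}\rho(m)^{-2}\gtrsim Q\ln Q$. For BA $\beta$, Lemma 1(a) gives $\sum_{m\le\epsilon Q}\rho(m)^{-2}\lesssim\epsilon Q\ln Q$. Fixing a small $\epsilon$ and subtracting, we get $\sum_{m\le Q}v_m\gtrsim Q^3\ln Q/n$. Apply Lemma 5 with $Q\asymp(n/\ln n)^{1/(2s+3)}$.

**The remaining claims.** Take any design with $M\le2$, and powers of two $Q_0<Q$. By Lemma 1(b),

$$\sum_{Q_0<m\le Q}\rho(m)^{-2}\ge\sum_{Q_0<i\le Q}(\rho_i^*)^{-2}\gtrsim Q\ln(Q/Q_0).$$

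Split the left side into dyadic blocks. Some power of two $P\in(Q_0,Q]$ has $\sum_{P/2<m\le P}\rho(m)^{-2}\gtrsim P\ln(Q/Q_0)$. Provided $P<N/2$, Lemma 5 gives

$$R_n\gtrsim\min\{P^{-2s},\ P^3\ln(Q/Q_0)/n\}.\tag{8}$$

For part 2, take $Q=Q_0^2\to\infty$ and even $n\asymp P^{2s+3}\ln P$.

For part 3, let $Q_0$ and $Q$ be the least and greatest powers of two between $(n/\ln n)^{1/(2s_1+3)}$ and $(n/\ln n)^{1/(2s_0+3)}$. Then $\ln(Q/Q_0)\asymp\ln n$, and $P=(n/\ln n)^{1/(2s+3)}$ for some $s\in[s_0,s_1]$. Apply (8) with this $s$. ∎

## 8. Proof of Theorem 3

Put $\varphi_m=M^{-1}\sum_l\cos(2\pi m\beta_l)=1-2\rho(m)^2$. For $0<t\le1$ and $m\ne0$ put

$$w_t(m)=(t^{-1}-\varphi_m)^{-1},\qquad v_m^{(t)}=8\pi^2m^2w_t(m)/n.$$

Then $v_m^{(t)}\le v_m^{(1)}=v_m$.

Since $\varphi_m^k=\mathbb E\exp(2\pi\mathrm im\,S_k\cdot\beta)$, expansion in a geometric series shows that, for $t<1$,

$$\lim_{Q\to\infty}\frac1Q\sum_{m=1}^Qw_t(m)=G(t):=\sum_{k\ge0}t^{k+1}\mathbb P(S_k\cdot\beta\in\mathbb Z).\tag{9}$$

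We have $\lim_{t\uparrow1}G(t)\ge G_M$, with equality under rational independence.

Under rational independence and $(D_d)$ with $d>2$, formula (9) also holds at $t=1$, with $G(1)=G_M$. Indeed, $w_t\to w_1$ uniformly on $\{m:\rho(m)\ge\epsilon\}$. By Lemma 1(a), the other $m$ contribute $O(\epsilon^{r-2})$ to the averages, for fixed $r\in(2,d)$.

Whenever (9) holds, every bounded piecewise continuous $F$ satisfies

$$\sum_{1\le|m|\le Q}v_m^{(t)}F(|m|/Q)=\frac{16\pi^2G(t)Q^3}n\Big(\int_0^1x^2F(x)\,dx+o(1)\Big).\tag{10}$$

We now follow Pinsker's method [Pi80]. Define $Q$ by the first equation below. The second follows by integration.

$$\frac{16\pi^2G(t)Q^{2s+3}}n\int_0^1x^{2+s}(1-x^s)\,dx=A^2,\qquad\frac{16\pi^2G(t)Q^3}n\int_0^1x^2(1-x^s)\,dx=\Phi_n(G(t)).\tag{11}$$

**Upper bound.** Take $t=1$ and multiply $(\mathcal Ly)_m$ by $(1-|m/Q|^s)_+$. Apart from aliasing, the risk is at most

$$A^2Q^{-2s}+\sum_{|m|\le Q}v_m(1-|m/Q|^s)^2\sim\Phi_n(G_M),$$

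by (10) and (11). By (2), aliasing changes the estimator by at most $|\delta|\max_{|m|\le Q}v_m^{1/2}=o(Q^{-s})$ in $L^2$, which is negligible.

**Lower bound.** Fix $t<1$ and a small $\epsilon>0$, and replace $A^2$ by $(1-\epsilon)A^2$ in the definition of $Q$. For $\epsilon Q\le m\le Q$, take independent circular Gaussian coefficients $f_m=\overline{f_{-m}}$ of variance $v_m^{(t)}((Q/m)^s-1)$. Set the other coefficients to zero. Since $v_m\ge v_m^{(t)}$, the Bayes risk is at least

$$\sum_{\epsilon Q\le|m|\le Q}v_m^{(t)}(1-|m/Q|^s).$$

The variable $X=\sum|m|^{2s}|f_m|^2$ has mean at most $(1-\epsilon+o(1))A^2$ and variance $O(1/Q)$. So $\mathbb P(f\notin W)\to0$.

Project any estimator onto the convex set of members of $W$ with these frequencies. Its loss is then at most $2(\epsilon Q)^{-2s}(A^2+X)$. By Cauchy–Schwarz, the event $f\notin W$ contributes $o(Q^{-2s})$ to its average risk. Apply (10), then let $\epsilon\to0$ and $t\uparrow1$. ∎

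## 9. Proof of Theorem 4

For each fixed $m$, the supremum in the theorem is at most $m^{1/M}\sup_{x\in I}\|mx\|$. Hence the upper limit is at most $\kappa(I)$. The bound $\kappa(I)\ge\frac12\min(1,|I|)$ holds because $mI$ has length at least $|I|$.

For the lower limit we combine the nested-set induction of Peres and Schlag [PeS10] with a lattice point count whose loss does not grow with the dimension.

Let $0<B<1/2$ and $B'=B(1+1/M)$. Let $T=R^M$, where $R\ge2$ is an integer, and suppose that

$$T\ge12M^3B^{-M-1},\qquad e^3(2B)^M\ln(4T)\le\tfrac14.\tag{12}$$

Put $A_m=\{x\in\mathbb R^M:\|mx\|<B'm^{-1/M}\}$.

The *cubes of level $k$* are the closed cubes of the grid with mesh $\ell_k=(B/M)R^{-k(M+1)}$. These grids are nested. Call a cube of level $k$ *good* if $\|mx\|\ge Bm^{-1/M}$ for all its points $x$ and all $1\le m\le T^k$.

For $m\le T^k$ we have $m\ell_k\le(B/M)m^{-1/M}$. So a cube of level $k$ on which the inequality fails somewhere for this $m$ is contained in $A_m$.

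**Lemma 6.** The sets $A_m$ with $T^{k+1}<m\le T^{k+2}$ cover at most a quarter of any good cube of level $k$.

*Proof.* Let $x_0$ be the centre of the cube and let $Q=T^k$. The lattice

$$\Lambda=\{(Q^{1/M}(\nu-mx_0),\ m/Q):\nu\in\mathbb Z^M,\ m\in\mathbb Z\}$$

has covolume $1$. Its nonzero vectors have sup-norm at least $B$. This follows from goodness if $1\le|m|\le Q$, and is clear otherwise.

By Minkowski's second theorem, the product of the successive minima in the sup-norm is at most $1$. So the largest is at most $B^{-M}$. Hence $\Lambda$ has a fundamental domain $F\subset[-L,L]^{M+1}$, where $L=MB^{-M}$.

Write the points of the cube as $x=x_0+Q^{-1-1/M}\xi$, with $|\xi|_\infty\le h:=B/(2M)$. If $x$ is covered, then some $(y,t)\in\Lambda$ with $T<t\le T^2$ satisfies

$$|t\xi-y|_\infty<B't^{-1/M}.$$

Such a lattice point has $|y|_\infty\le th+1$. It accounts for a set of $\xi$ of volume at most $(2B')^Mt^{-M-1}$.

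The first condition in (12) says that $T\ge6LM/h$. So every $(y',t')\in(y,t)+F$ satisfies

$$T/2\le t'\le2T^2,\qquad|y'|_\infty\le t'h+3L\le t'h(1+1/M),\qquad t^{-M-1}\le e\,(t')^{-M-1}.$$

The translates of $F$ are disjoint and have volume $1$. Summing over the relevant lattice points,

$$\sum t^{-M-1}\le e\int_{T/2}^{2T^2}\frac{(2t'h)^M(1+1/M)^M}{(t')^{M+1}}\,dt'\le e^2(2h)^M\ln(4T).$$

Since $(2B')^M\le e(2B)^M$, the covered proportion is at most $e^3(2B)^M\ln(4T)\le1/4$. ∎

**The induction.** Let $X$ be a closed box. Put $E_0=X$, and let $E_k$ be the union of the good cubes of level $k$ contained in $E_{k-1}$. Suppose that

$$|E_2|\ge|X|/2.\tag{13}$$

Then $|E_k|\ge|E_{k-1}|/2$ for $k=2$. If this inequality holds for some $k\ge2$, Lemma 6 gives

$$|E_k\setminus E_{k+1}|\le\Big|E_{k-1}\cap\bigcup_{T^k<m\le T^{k+1}}A_m\Big|\le\tfrac14|E_{k-1}|\le\tfrac12|E_k|.$$

So it holds for $k+1$. The nested compact sets $E_k$ are therefore nonempty. Any $\beta$ in their intersection satisfies $\|m\beta\|\ge Bm^{-1/M}$ for all $m\ge1$.

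It remains to verify (12) and (13). Every point of $X\setminus E_2$ lies within $\ell_1$ of the boundary of $X$, or in some $A_m$ with $m\le T^2$. In both applications below, the sides of $X$ are bounded below independently of $M$. The boundary layer thus has relative measure $O(M\ell_1)\to0$. For (13) it is then enough to show that

$$\sum_{m\le T^2}|X\cap A_m|\le|X|/4.\tag{14}$$

**The bound $2^{-M}/(100M)$.** Take $X=[0,1]^M$, $R=3$ and $(2B)^M=1/(100M)$. Condition (12) holds for large $M$, because $e^3\ln3<25$. The sum in (14) is at most

$$\sum_{m\le T^2}\frac{(2B')^M}m\le\frac{e(1+2M\ln3)}{100M}<\frac14.$$

This gives $m\|m\beta\|^M\ge B^M=2^{-M}/(100M)$.

**A prescribed interval.** Fix $0<B<\kappa(I)$ and take $R=\lceil2/B\rceil$. Then (12) holds for large $M$.

Choose a nondegenerate closed interval $I_0\subset I$ and an integer $m_0$ with

$$\vartheta:=2B\Big(1+\frac1{m_0|I_0|}\Big)<1.$$

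For each $1\le m\le m_0$, choose a nondegenerate closed interval $I_m\subset I$ on which $\|mx\|>B$. Put

$$X=I_1\times\dots\times I_{m_0}\times I_0^{M-m_0}.$$

For large $M$, the box $X$ misses $A_1,\dots,A_{m_0}$, since $B'\to B$.

In any interval $I'$, the set $\{x:\|mx\|<\epsilon\}$ has relative measure at most $2\epsilon(1+1/(m|I'|))$. Hence $|X\cap A_m|\le C\vartheta^M|X|/m$ for $m>m_0$, with $C$ independent of $M$ and $m$. The sum in (14) is $O(M\vartheta^M|X|)$, so (14) holds for large $M$. Letting $B\uparrow\kappa(I)$ completes the proof. ∎
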